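\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*}
\newcommand{\D}{\mathcal D}
\newcommand{\Lv}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Maximal estimates for $\dbar$ on non-pseudoconvex domains of finite type}
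\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\C^n$ be a smooth domain, not necessarily pseudoconvex, and fix $1\le q\le n-1$.
We prove that near a boundary point of finite commutator type, the $\dbar$-Neumann problem on $(0,q)$-forms
satisfies a maximal estimate if and only if condition $Z(q)$ holds with a margin proportional to the size of the Levi form.
We obtain the corresponding characterization for the Kohn Laplacian.
Examples show that the theorem applies to domains on which weak $Z(q)$ fails, and that it is false without the finite type hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper addresses a problem left open by \cite{HaRa24}. Let $\Om\subset\C^n$ be a smooth domain with no restriction on the sign of its Levi form, and fix a form level $q$.
The $\dbar$-Neumann problem is not elliptic. The most one can ask of its Dirichlet form is that it control every first derivative except one, and such an inequality is called a \emph{maximal estimate}.
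Our goal is to decide from the Levi form when it holds.

At points where the Levi form is not zero, the answer is the classical condition $Z(q)$ \cite{Hor65,FoKo72}.
On pseudoconvex domains the answer is a comparability condition on the eigenvalues, due to Derridj \cite{Der78} for $q=1$ and to Ben Moussa \cite{Ben00} for general $q$. See \cite{GrRo88,Koe02} for the boundary complex.
The study of non-pseudoconvex domains goes back to Derridj \cite{Der80}.
Harrington and Raich \cite{HaRa24} found a pointwise inequality for the eigenvalues that is necessary on every domain.
They also gave sufficient conditions and described situations in which the two agree.
To our knowledge, it has remained open whether the pointwise inequality is sufficient.
We show that it is sufficient at every point of finite commutator type, and hence on every bounded domain with real analytic boundary. We also show that it is not sufficient in general.

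Our starting point is the idea behind the weak $Z(q)$ condition of \cite{HaRa15,HaRa18}.
One integrates by parts in the Morrey--Kohn--H\"ormander identity in the directions selected by a hermitian matrix $\Upsilon$, so as to cancel the negative eigenvalues of the Levi form $\Lv$. A large convex weight then absorbs the errors.
This requires a regular matrix function $\Upsilon$ with
\begin{equation}\label{eqn:weak}
\mu_1+\cdots+\mu_q\ge\Tr(\Upsilon\Lv),
\end{equation}
where $\mu_1\le\cdots\le\mu_{n-1}$ are the eigenvalues of $\Lv$.
The $q$-pseudoconvexity of \cite{KhZa11} calls for a similar choice.

A short computation shows the difficulty at a zero of $\Lv$.
Suppose that $q\le n-2$, and that $\Lv$ vanishes at a point and has a directional derivative $B$ there that is not a multiple of the identity.
Let $\Upsilon$ be continuous. Divide \eqref{eqn:weak} by the distance to the point, approach the point from the two opposite directions, and add the results.
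The terms containing $\Upsilon$ cancel, and we find that the sum of the $q$ smallest eigenvalues of $B$ is at least the sum of the $q$ largest. This is false, so no continuous $\Upsilon$ exists.

We get around this by using the convex weight to create a region in which $\Upsilon$ can be chosen.
Rescaling reduces the problem to polynomial weights on $\C^{n-1}$.
After a large convex function is added to such a weight, all further rescalings have \emph{lower degree}.
An induction therefore ends with a constant Levi form, for which $\Upsilon$ is a constant projection.
The convex function grows slowly enough that it can be removed afterwards.

Several of the tools are borrowed. The reduction to polynomial models and the induction by localization at infinity follow the program of Helffer and Nourrigat \cite{HeNo85}.
The solution of their conjecture in \cite{AMY} reduces maximal hypoellipticity to the injectivity of model operators, but does not decide that injectivity, which is the main point here.
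We do not use those results. For $\dbar_b$ on functions, where a maximum principle is available, see \cite{HeNo85,Mai88}; we claim no novelty in that case.
Changing a convex weight outside a fixed set is a device of H\"ormander \cite{Hor65}, the decay estimate is of Agmon's type \cite{Agm82}, and the boxes in Section \ref{sec:maximal} are those of Nagel, Stein, and Wainger \cite{NSW85}.

We give the definitions and state our results in Section \ref{sec:uniform}.
Section \ref{sec:basic} contains the basic estimate for polynomial weights.
In Section \ref{sec:maximal} we transfer it to $\Om$ and prove the theorems.

\section{Uniform $Z(q)$ domains}\label{sec:uniform}

\subsection{Notation}
Throughout, $n\ge2$ and $m=n-1$.
For a hermitian $m\times m$ matrix $A$, let $\mu_1(A)\le\cdots\le\mu_m(A)$ be its eigenvalues and $|A|$ its operator norm.
With $x^\pm=\max(\pm x,0)$, set
\[
\nu_q(A)=\mu_q(A)^++\mu_{q+1}(A)^-,\qquad 0\le q\le m,
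\]
omitting a term if its index is $0$ or $m+1$.
At most one of the two terms is nonzero, and $\nu_q(-A)=\nu_{m-q}(A)$.
Condition $Z(q)$ says that $\nu_q(\Lv)>0$.
We write $\la z\ra=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ always denotes an unweighted $L^2$ norm.

Let $b\Om$ be smooth near $p$. Let $L_1,\dots,L_n$ be a smooth frame of $(1,0)$ vector fields near $p$ with $L_1,\dots,L_m$ tangent to $b\Om$.
We say that $p$ has \emph{type at most $N$} if the real and imaginary parts of $L_1,\dots,L_m$ and their brackets of length at most $N$ span $T_p(b\Om)$.
Finite type always refers to this notion, which is weaker than finite D'Angelo type.

The $\dbar$-Neumann problem satisfies a \emph{maximal estimate} on $(0,q)$-forms near $p$ if there is a neighborhood $U$ of $p$ so that
\begin{equation}\label{eqn:max}
\sum_{j=1}^{m}\|L_ju\|^2+\sum_{j=1}^n\|\bar L_ju\|^2\le C\big(\|\dbar u\|^2+\|\dbars u\|^2+\|u\|^2\big)
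\end{equation}
for all $(0,q)$-forms $u\in C_c^\infty(U\cap\overline\Om)\cap\Dom(\dbars)$.
The maximal estimate for the Kohn Laplacian is
\begin{equation}\label{eqn:maxb}
\sum_{j=1}^{m}\big(\|L_ju\|^2+\|\bar L_ju\|^2\big)\le C\big(\|\dbar_bu\|^2+\|\dbars_bu\|^2+\|u\|^2\big)
\end{equation}
for all tangential $(0,q)$-forms $u\in C_c^\infty(U\cap b\Om)$.

\subsection{Uniform $Z(q)$ and maximal estimates}

\begin{defn}\label{defn:uniform}
We say that $\Om$ satisfies \emph{$Z(q)$ uniformly} near $p\in b\Om$ if there is $c>0$ so that
$\nu_q(\Lv)\ge c|\Lv|$ on a neighborhood of $p$ in $b\Om$.
\end{defn}

The Levi form is allowed to vanish and its signature is allowed to vary.
Replacing $A$ by $G^*AG$ multiplies each $\mu_j(A)$ by a number between $|G^{-1}|^{-2}$ and $|G|^2$.
Hence the definition does not depend on the frame, the metric, or the defining function.

\begin{thm}\label{thm:main}
Let $\Om\subset\C^n$ be a domain whose boundary is smooth near a point $p$ of finite type.
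\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $1\le q\le n-1$, the estimate \eqref{eqn:max} holds near $p$ if and only if $\Om$ satisfies $Z(q)$ uniformly near $p$.
\item For $0\le q\le n-1$, the estimate \eqref{eqn:maxb} holds near $p$ if and only if $\Om$ satisfies both $Z(q)$ and $Z(n-1-q)$ uniformly near $p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:global}
Let $\Om$ be bounded and smooth, and suppose that it satisfies $Z(q)$ uniformly near each boundary point, $1\le q\le n-1$.
If all boundary points have type at most $N$, then a subelliptic estimate of order $1/N$ holds on $(0,q)$-forms.
Consequently, $\dbar$ has closed range in $L^2_{0,q}(\Om)$ and $L^2_{0,q+1}(\Om)$, the harmonic space is finite dimensional, and the $\dbar$-Neumann operator preserves $C^\infty_{0,q}(\overline\Om)$.
The hypothesis on the type holds for some $N$ whenever $b\Om$ is real analytic.
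\end{cor}

\begin{thm}\label{thm:counter}
For every $2\le q\le n-1$ there is a smooth domain $\Om\subset\C^n$ with $0\in b\Om$ that satisfies $Z(q)$ uniformly near $0$, but for which \eqref{eqn:max} fails in every neighborhood of $0$.
\end{thm}

\begin{rem}
The necessity in Theorem \ref{thm:main} does not use finite type. For \eqref{eqn:max} it is the necessary condition of \cite{HaRa24}, and we include a proof for completeness.
The new assertion is the sufficiency.
On pseudoconvex domains Definition \ref{defn:uniform} reduces to the condition of Derridj and Ben Moussa, and their theorems need no hypothesis on the type.
Theorem \ref{thm:counter} shows that this feature is lost for general signatures.
\end{rem}

\begin{example}
For $z\in\C^6$ let $\zeta_j=\Rre z_j+i\Rre z_{j+3}$ and $F=\zeta_1\zeta_2\zeta_3$. Let $\Om=\{\Imm w>\Rre F\}\subset\C^7$.
Every boundary point has type at most $3$.
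The eigenvalues of the complex Hessian of $\Rre F$ in $z$ are $\pm\frac14$ times the singular values of the $3\times3$ matrix $(\p^2F/\p\zeta_j\p\zeta_k)$.
This matrix is symmetric with zero diagonal, so it has rank at least two when $\zeta\ne0$.
By homogeneity, $\mu_5\ge c|\Lv|$ and $\mu_2\le-c|\Lv|$ near $0$.
Thus \eqref{eqn:max} and \eqref{eqn:maxb} hold for $q=1$ and $q=5$.
By the computation in Section \ref{sec:intro}, weak $Z(q)$ fails at these levels.
\end{example}

\section{The basic estimate}\label{sec:basic}

In this section we work on $\C^m$. For a real $\vp\in C^\infty(\C^m)$, let $A_\vp=(\vp_{j\bar k})$ and
\[
Z_j=\frac{\p}{\p z_j}-\vp_j,\qquad Z_{\bar j}=\frac{\p}{\p\bar z_j}+\vp_{\bar j},\qquad D_\vp=e^{-\vp}\dbar e^{\vp}.
\]
Let $D_\vp^*$ be the $L^2$ adjoint of $D_\vp$. For a $(0,q)$-form $u$, set
\[
\D_\vp u=(D_\vp u,D_\vp^*u),\qquad \nabla_\vp u=(Z_ju,Z_{\bar j}u)_{1\le j\le m}.
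\]
Adding a pluriharmonic function to $\vp$ conjugates all these operators by a function of modulus one.

We have $\|Z_ju\|^2-\|Z_{\bar j}u\|^2=2\int\vp_{j\bar j}|u|^2$ for $u\in C_c^\infty$.
Combining this with the Morrey--Kohn--H\"ormander identity gives the basic identity of \cite{HaRa15,HaRa18} for a constant diagonal matrix $\Upsilon$ with entries $\upsilon_j$:
\begin{multline}\label{eqn:BI}
\|\D_\vp u\|^2=\sum_j\Big((1-\upsilon_j)\|Z_{\bar j}u\|^2+\upsilon_j\|Z_ju\|^2\Big)\\
+2\int\Big(\sum_{|I|=q-1}\sum_{j,k}\vp_{j\bar k}u_{jI}\overline{u_{kI}}-\Tr(\Upsilon A_\vp)|u|^2\Big).
\end{multline}
The choice $\Upsilon=\frac12I$ yields
\begin{equation}\label{eqn:half}
\|\nabla_\vp u\|^2\le2\|\D_\vp u\|^2+C\int|A_\vp||u|^2.
\end{equation}
If $A_\vp$ is constant and $q\geq 1$, let $\Upsilon$ be the projection onto the first $q-1$ eigenvectors. Then
\begin{equation}\label{eqn:constant}
\|\D_\vp u\|^2\ge2\mu_q(A_\vp)\|u\|^2 .
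\end{equation}

For a real polynomial $P$ of degree at most $N$, define
\[
\sigma_P(z)=\max_{|\alpha|\le N-2}|\p^\alpha A_P(z)|^{1/(|\alpha|+2)}.
\]
Our aim is the following estimate.

\begin{prop}\label{prop:basic}
Let $0\le q\le m$, $N\ge2$, and $c>0$. There is $C>0$ so that
\[
\|\nabla_Pu\|^2+\|\sigma_Pu\|^2\le C\|\D_Pu\|^2
\]
for all $(0,q)$-forms $u\in C_c^\infty(\C^m)$ and all real polynomials $P$ of degree at most $N$ that satisfy $\nu_q(A_P)\ge c|A_P|$ on $\C^m$.
\end{prop}

The proof uses three lemmas and a Liouville theorem. The first lemma says that a polynomial cannot pass between the two alternatives in $Z(q)$.

\begin{lem}\label{lem:sign}
Let $P$ be a real polynomial and $A=A_P$. If $\nu_q(A)\ge c|A|$ on $\C^m$, then either $\mu_q(A)\ge c|A|$ on $\C^m$ or $\mu_{m-q}(-A)\ge c|A|$ on $\C^m$.
\end{lem}

\begin{proof}
We may assume that $1\le q\le m-1$ and $A\not\equiv0$.
The set $\{A\ne0\}$ is the disjoint union of the open sets $\{\mu_q>0\}$ and $\{\mu_{q+1}<0\}$, so it suffices to show that it is connected.

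If it is not, the algebraic set $\{A=0\}$ has dimension $2m-1$. It then contains a piece of a real analytic hypersurface $\{f=0\}$ with $df\ne0$.
Write $A=f^jB$, where $j\ge1$ and $B$ is real analytic and nonzero at some point of the hypersurface.
Divide the identity $\p_lA_{i\bar k}=\p_iA_{l\bar k}$ by $f^{j-1}$. At that point we obtain $f_lB_{i\bar k}=f_iB_{l\bar k}$.
Thus $B$ has rank one there, and $\nu_q(B)=0$ because $1\le q\le m-1$.
Approaching the point from $\{f>0\}$, however, gives $\nu_q(B)\ge c|B|>0$.
\end{proof}

We call a positive continuous function $\sigma$ on $\C^m$ \emph{temperate}, with constant $C_0\ge1$, if
\begin{equation}\label{eqn:temperate}
\sigma(z')\le C_0\,\sigma(z)\big(1+\sigma(z)|z-z'|\big)^N\qquad\text{for all }z,z'.
\end{equation}
The ratio $\sigma(z)/\sigma(z')$ is then also at most $C_0(1+\sigma(z)|z-z'|)^N$. Indeed, this is trivial if $\sigma(z')\ge\sigma(z)$, and otherwise we interchange $z$ and $z'$.
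If $A_P\not\equiv0$, Taylor's formula shows that $\sigma_P$ is temperate with a constant depending only on $m$ and $N$.
We say that a form $u$ has \emph{polynomial growth} if $\la z\ra^{-a}u\in L^2$ for some $a$.

\begin{lem}\label{lem:blowup}
Let $\vp_j$ be smooth weights, let $\sigma_j$ be temperate with a common constant, and let $M_j\ge0$.
Suppose that there are nonzero $(0,q)$-forms $f_j\in C_c^\infty$ with
\[
j\|\D_{\vp_j}f_j\|^2+M_j\|f_j\|^2\le\|\sigma_jf_j\|^2 .
\]
Then there are points $p_j$ with $\sigma_j(p_j)^2\ge M_j/C$ that have the following property.
If, after subtracting pluriharmonic functions, a subsequence of $\zeta\mapsto\vp_j(p_j+\zeta/\sigma_j(p_j))$ converges in $C^2_{\rm loc}$ to a polynomial $P$,
then $\D_Pu=0$ has a nonzero solution of polynomial growth.
\end{lem}

\begin{proof}
Suppress $j$ from $\sigma$, $f$, and $\vp$. Set $F=\sigma^2|f|^2$ and $G=j|\D_\vp f|^2+M_j|f|^2$, so that $\int G\le\int F$.
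By \eqref{eqn:temperate} and the remark following it, there are $a$ and $C$, independent of $j$, so that for all $z$
\[
\int\big(1+\sigma(p)|z-p|\big)^{-a}\sigma(p)^{2m}\,dp\le C,\qquad
\int_{\{p:\ \sigma(p)|z-p|\le1\}}\sigma(p)^{2m}\,dp\ge\frac1C .
\]
For the first bound, use $\sigma(p)\le C_0\sigma(z)(1+\sigma(p)|z-p|)^N$ and $1+\sigma(z)|z-p|\le C(1+\sigma(p)|z-p|)^{N+1}$.
For the second, restrict to $|z-p|\le c/\sigma(z)$ with $c$ small.
By Fubini's theorem there is therefore a point $p=p_j$ at which
\[
\int(F+G)(z)\big(1+\sigma(p)|z-p|\big)^{-a}\,dz\le 3C^2\int_{\sigma(p)|z-p|\le1}F(z)\,dz .
\]
The left side is positive, so the right side is too.

Let $u_j(\zeta)$ be $f_j(p_j+\zeta/\sigma_j(p_j))$, normalized in $L^2$ of the unit ball.
The last inequality and temperance give $M_j\le C\sigma_j(p_j)^2$ and a uniform bound for $\|\la\zeta\ra^{-a'}u_j\|$ with a fixed $a'$.
They also show that the rescaled operator $\D$, applied to $u_j$, tends to zero in $L^2_{\rm loc}$.
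Subtracting the pluriharmonic functions multiplies $u_j$ by a function of modulus one.
After this change the $u_j$ are bounded in $H^1_{\rm loc}$, because $\dbar\oplus\dbars$ is elliptic.
By Rellich's lemma, a subsequence converges in $L^2_{\rm loc}$ to the required solution.
\end{proof}

For $1\le q\le m$, call a real polynomial $P$ \emph{admissible} if $A_P\not\equiv0$ and $\mu_q(A_P)\ge c|A_P|$ on $\C^m$ for some $c>0$.
The next lemma supplies the convex weight.

\begin{lem}\label{lem:weight}
Let $P$ be admissible and suppose that $A=A_P$ is not constant.
There are a real orthogonal projection $z\mapsto y$ and a number $0<\ep<1$ so that, with $\psi=\la y\ra^{1+\ep}$,
\[
\sigma_P\ge c\la y\ra^{2\ep},\qquad A_\psi\ge0,\qquad \mu_q(A_\psi)\ge c\la y\ra^{\ep-1},\qquad |\nabla^2\psi|+|\nabla^3\psi|\le C\la y\ra^{\ep-1}.
\]
\end{lem}

\begin{proof}
Let $\mathcal R$ be the real algebra generated by $1$ and by the real and imaginary parts of the entries of $A$ and of all their derivatives.
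It is closed under differentiation. Let $V$ be the space of linear forms in $\mathcal R$.

We claim that $\mathcal R=\R[V]$.
Choose real linear coordinates $(v,v')$, with $v$ a basis of $V$, and suppose that $f\in\mathcal R\setminus\R[v]$ has least degree.
All first derivatives of $f$ lie in $\R[v]$, so the derivatives $\p f/\p v_i'$ are constant.
Hence $f$ is the sum of an element of $\R[v]$ and a nonzero linear form in $v'$. That form lies in $\mathcal R$, contrary to the definition of $V$.

Let $S$ be the common kernel of the elements of $V$, and let $y$ be the projection onto $S^\perp$.
By the claim, $A$ is invariant under translation by $S$.
The coordinates of $y$ lie in $\mathcal R$, so they are polynomials in the derivatives of $A$.
Since $\sigma_P$ is bounded below by a positive constant, we get $\la y\ra\le C\sigma_P^K$ for some $K$. This is the first inequality.

The real Hessian of $\psi$ is comparable to $\la y\ra^{\ep-1}$ times the projection onto $S^\perp$.
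Thus $A_\psi$ vanishes on $S_0=S\cap iS$ and is comparable to $\la y\ra^{\ep-1}I$ on $S_0^\perp$.
It remains to show that $\dim_\C S_0<q$.
The restriction of the hermitian form $A$ to $S_0$ is constant. Indeed, each first derivative of one of its entries can be rewritten as a derivative of an entry of $A$ along $S_0$.
If $\dim_\C S_0\ge q$, the min--max principle shows that $\mu_q(A)$ is bounded above.
By admissibility, $A$ is then bounded and hence constant, which we have excluded.
\end{proof}

\begin{prop}\label{prop:liouville}
If $P$ is admissible and $u$ is a $(0,q)$-form of polynomial growth with $\D_Pu=0$, then $u=0$.
\end{prop}

\begin{proof}
By ellipticity, $u$ is smooth. Let $w=e^{-\eta\la z\ra}$, where $0<\eta\le1$.
We use repeatedly that $|\D_P(gu)|\le C|\nabla g||u|$ for a scalar function $g$.
The estimates below are proved on $C_c^\infty$. They extend to the forms to which we apply them by mollifying, multiplying by cutoffs with bounded gradient, and using Fatou's lemma.

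We may assume that $P$ has no pluriharmonic terms, and we use induction on its degree $N$. The constant in the definition of admissibility is arbitrary at each stage.
If $N=2$, then \eqref{eqn:constant} gives $\|wu\|\le C\eta\|wu\|$, so $u=0$.
Let $N\ge3$, and take $y$, $\ep$, and $\psi$ from Lemma \ref{lem:weight}. For $T\ge0$ set
\[
\vp_T=P+T\psi,\qquad \sigma_T=\max\big(\sigma_P,\ (T\la y\ra^{\ep-1})^{1/2}\big).
\]
Since $\sigma_P$ is bounded below, $\sigma_T$ is temperate with a constant independent of $T$.

\emph{Step 1. There is $C$, independent of $T$, so that}
\begin{equation}\label{eqn:garding}
\|\sigma_Tf\|^2\le C\big(\|\D_{\vp_T}f\|^2+\|f\|^2\big),\qquad f\in C_c^\infty .
\end{equation}
If not, Lemma \ref{lem:blowup} applies to a sequence $T_j$ with $M_j=j$. It gives points $p_j$ with $s_j=\sigma_{T_j}(p_j)\to\infty$.

Substitute $z=p_j+\zeta/s_j$ in $P$ and discard the pluriharmonic terms.
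The remaining coefficients are bounded, because $s_j\ge\sigma_P(p_j)$. Those of degree $N$ are $O(s_j^{-N})$.
A subsequence therefore converges to a polynomial $P'$ of degree at most $N-1$, with $\mu_q(A_{P'})\ge c|A_{P'}|$.

Make the same substitution in $T_j\psi$.
By Lemma \ref{lem:weight}, the second derivatives are bounded and the third derivatives are $O(1/s_j)$ on compact sets.
Modulo pluriharmonic polynomials, a subsequence converges in $C^2_{\rm loc}$ to a hermitian quadratic form with matrix $B\ge0$, and $\mu_q(B)\ge c|B|$.
By the definition of $s_j$, either $\sigma_{P'}(0)=1$ or $B\ne0$.

The inequalities
\[
\mu_q(A_{P'}+B)\ge c|A_{P'}|,\qquad \mu_q(A_{P'}+B)\ge c|B|-|A_{P'}|
\]
imply that $\mu_q(A_{P'}+B)\ge c'(|A_{P'}|+|B|)$.
The limit of the rescaled weights is thus an admissible polynomial of degree at most $N-1$.
The solution provided by Lemma \ref{lem:blowup} contradicts the induction hypothesis.

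\emph{Step 2. Solving with a large weight.}
Lemma \ref{lem:weight} shows that $\inf\sigma_T\to\infty$ as $T\to\infty$.
Fix $T$ so large that \eqref{eqn:garding} gives $\|f\|\le C\|\D_{\vp_T}f\|$.
This inequality extends to $\Dom(D_{\vp_T})\cap\Dom(D_{\vp_T}^*)$, in which $C_c^\infty$ is dense.
By the usual Hilbert space argument \cite[\S1.1]{Hor65}, each $(0,q)$-form $F\in\Dom(D_{\vp_T})$ can be written as
\[
F=D_{\vp_T}g+h,\qquad \|g\|\le C\|F\|,\qquad \|h\|\le C\|D_{\vp_T}F\| ,
\]
where $h$ is the projection of $F$ onto $(\ker D_{\vp_T})^\perp$.

Take $F=e^{-T\psi}f$ with $f\in C_c^\infty$, and pair with $e^{T\psi}f$.
We have $D_{\vp_T}=e^{-T\psi}D_Pe^{T\psi}$, $D_{\vp_T}^*=e^{T\psi}D_P^*e^{-T\psi}$, and $T\psi\ge0$. Therefore
\begin{equation}\label{eqn:pairing}
\|f\|^2\le C\|f\|\,\|e^{T\psi}D_P^*f\|+C\|D_Pf\|\,\|e^{T\psi}f\|\le C\|e^{T\psi}f\|\,\|e^{T\psi}\D_Pf\| .
\end{equation}

\emph{Step 3. Removing the weight.}
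Let $W=\min(T\psi,j)-\eta\la z\ra$. This function is Lipschitz, and $e^Wu\in L^2$.
Moreover, $|\nabla W|\le2T\la y\ra^\ep+1$ for all $j$ and $\eta$.
The case $T=0$ of \eqref{eqn:garding} gives
\[
\|\sigma_Pe^Wu\|^2\le C\|\la y\ra^\ep e^Wu\|^2 .
\]
Since $\sigma_P\ge c\la y\ra^{2\ep}$, we can absorb the part of the right side over $\{|y|>R\}$ for a fixed large $R$.
On $\{|y|\le R\}$ we have $e^W\le Cw$. Letting $j\to\infty$, we find that
\[
\|e^{T\psi}wu\|\le C\|wu\|
\]
with $C$ independent of $\eta$.
Now \eqref{eqn:pairing}, applied to $f=wu$, gives
\[
\|wu\|^2\le C\eta\|e^{T\psi}wu\|^2\le C'\eta\|wu\|^2 .
\]
Taking $\eta$ small shows that $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Since $|A_P|\le\sigma_P^2$, by \eqref{eqn:half} it suffices to estimate $\|\sigma_Pu\|$ when $A_P\not\equiv0$.
If no uniform constant exists, apply Lemma \ref{lem:blowup} with $M_j=0$.
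Modulo pluriharmonic terms, the rescaled polynomials have bounded coefficients.
We obtain a limit $P$ with $\sigma_P(0)=1$ and $\nu_q(A_P)\ge c|A_P|$, and a nonzero solution of $\D_Pu=0$ of polynomial growth.

In the first case of Lemma \ref{lem:sign}, this contradicts Proposition \ref{prop:liouville}.
In the second case, $-P$ is admissible at level $m-q$.
The conjugate linear map $u_J\,d\bar z_J\mapsto\pm\overline{u_J}\,d\bar z_{J^c}$ given by the Hodge star carries $D_P$ to $\pm D_{-P}^*$ and $D_P^*$ to $\pm D_{-P}$.
We therefore reach the same contradiction.
\end{proof}

\section{Maximal estimates on $\Om$ and $b\Om$}\label{sec:maximal}

\subsection{Reduction to the tangential part}
After a translation and a unitary change of variables, $p=0$ and $\Om=\{\Imm w>h(z,\Rre w)\}$ near $0$. Here $z\in\C^m$, $h(0)=0$, and $dh(0)=0$.
We use the coordinates $z$, $t=\Rre w$, and $s=\Imm w-h$, and we write $D_t=-i\p_t$.
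A frame of $(0,1)$ vector fields is given by
\[
\bar L_j=\frac{\p}{\p\bar z_j}+\frac{h_{\bar j}}{1+ih_t}D_t\quad(1\le j\le m),\qquad
\bar L_n=\frac{\p}{\p s}+\frac1{1+ih_t}D_t .
\]
The first $m$ fields commute, are tangent to the level sets of $s$, and do not depend on $s$.
We have $[L_j,\bar L_k]=2\ell_{j\bar k}D_t$, where $\ell$ is a positive multiple of the matrix of the Levi form in this frame.
For a function $v$ with values in $\Lambda^{0,q}\C^m$, put
\[
\nabla_bv=(L_jv,\bar L_jv)_{1\le j\le m},\qquad
\D_bv=\Big(\sum_{j\le m}d\bar z_j\wedge\bar L_jv,\ -\sum_{j\le m}\iota_jL_jv\Big),
\]
where $\iota_j$ is the adjoint of $d\bar z_j\wedge{}$.

\begin{lem}\label{lem:reduction}
The estimate \eqref{eqn:max} holds near $0$ if and only if
\begin{equation}\label{eqn:reduced}
\|\nabla_bv\|^2\le C\big(\|\D_bv\|^2+\|\bar L_nv\|^2+\|v\|^2\big)
\end{equation}
for all smooth $v$ on $\{s\ge0\}$ supported near $0$.
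The estimate \eqref{eqn:maxb} is equivalent to the same inequality on $\{s=0\}$ with the term $\bar L_nv$ omitted.
\end{lem}

\begin{proof}
Apply the Gram--Schmidt process to $L_1,\dots,L_n$ to obtain a special boundary frame.
Write $u=u'+u''$, where $u'$ is tangential and $u''$ is normal. The boundary condition says that $u''=0$ on $b\Om$.

Let $Q$ be the Dirichlet form. Since $u''$ vanishes on $b\Om$, integration by parts gives $Q(u,u'')=c(\nabla u,\nabla u'')$ with $c>0$.
Since $u'$ and $u''$ take values in orthogonal subbundles, another integration by parts gives $(\nabla u',\nabla u'')=O(\|u\|\|u''\|_{H^1})$.
Hence $\|u''\|_{H^1}^2\le C(Q(u,u)+\|u\|^2)$, and it suffices to consider $u=u'$.

Let $v$ be the vector of coefficients of $u'$. The two frames agree at $0$ up to constant factors.
Consequently, each of $|\dbar u'|+|\dbars u'|$ and $|\D_bv|+|\bar L_nv|$ is bounded by a constant times the other plus $\eta|\nabla_bv|+C|v|$.
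Here $\eta\to0$ as the neighborhood shrinks, so the term containing $\eta$ can be absorbed.
The argument on $b\Om$ is the same.
\end{proof}

\subsection{Rescaling}
In this subsection and the next we work on $b\Om$. We assume that $0$ has type at most $N$ and that $\nu_q(\ell)\ge c|\ell|$ on a neighborhood $U_0$ of $0$.

Write $z_j=x_{2j-1}+ix_{2j}$ and $L_j=\frac12(Y_{2j-1}-iY_{2j})$, where
\[
Y_l=\p_{x_l}+a_l(x,t)\p_t,\qquad [Y_l,Y_{l'}]=\omega_{ll'}\p_t .
\]
We modify the real functions $a_l$ outside $U_0$ so that they belong to $C_c^\infty(\R^{2m+1})$.
On $U_0$, the matrices $\omega$ and $\ell$ determine each other by constant linear relations.
Since $[Y_l,f\p_t]=(Y_lf-f\p_ta_l)\p_t$, the hypothesis on the type allows us to shrink $U_0$ so that
\begin{equation}\label{eqn:type}
\sum_{|I|\le N-2}|Y^I\omega|\ge c_0>0\quad\text{on }U_0 .
\end{equation}
Here $Y^I$ is a product of $|I|$ of the fields $Y_l$. Fix a neighborhood $U_1\Subset U_0$ of $0$.

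For $p\in\R^{2m+1}$ and small $\delta>0$, define
\[
\Lambda(p,r)=r^N+\sum_{|I|\le N-2}|Y^I\omega(p)|\,r^{|I|+2},
\]
and let $r=r_\delta(p)$ solve $\Lambda(p,r)=\delta$. Then $c\delta^{1/2}\le r_\delta\le\delta^{1/N}$.
If $p=(x,t)$, let $\Gamma_p(x')$ be the $t$-coordinate of $\exp((x'-x)\cdot Y)p$. Set
\[
B_\lambda(p)=\{(x',t'):|x'-x|<\lambda r_\delta(p),\ |t'-\Gamma_p(x')|<\lambda\delta\}.
\]

Taylor's formula along the integral curves of $\xi\cdot Y$ gives
\begin{equation}\label{eqn:horizontal}
\Lambda(\exp(\xi\cdot Y)p,r)\approx\Lambda(p,r)\qquad\text{for }|\xi|\le r\le1 .
\end{equation}
We also have $|\Lambda((x,t),r)-\Lambda((x,t'),r)|\le C|t-t'|r^2$, and $\Lambda(p,\lambda r)\le\lambda^2\Lambda(p,r)$ for $\lambda\le1$.
It follows that
\begin{equation}\label{eqn:compare}
r_\delta(p')\approx r_\delta(p)\ \text{ for }p'\in B_1(p),\qquad
\frac{r_\delta(x,t)}{r_\delta(x,t')}\le C\Big(1+\frac{|t-t'|}\delta\Big)^{1/2}.
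\end{equation}

With $r=r_\delta(p)$, we introduce the rescaled coordinates $(\xi,\theta)$ by
\[
(x',t')=\big(x+r\xi,\ \Gamma_p(x+r\xi)+\delta\theta\big).
\]
Note that $D_\theta=\delta D_t$.

\begin{lem}\label{lem:rescale}
Given any sequence of pairs $(p,\delta)$ with $p\in U_1$ and $\delta\to0$, there is a subsequence along which
\[
r\bar L_j\to\frac{\p}{\p\bar z_j}+(P+ig)_{\bar j}D_\theta
\]
in the rescaled coordinates, in $C^\infty_{\rm loc}(\R^{2m+1})$. Here $P$ and $g$ are real polynomials in $\xi$ of degree at most $N$, and $\nu_q(A_P)\ge c|A_P|$ on $\C^m$.
On the unit ball, $|(P+ig)_{\bar j}|\le C$ and $\sigma_P\ge1/C$, with $C$ independent of the sequence.
\end{lem}

\begin{proof}
Let $\alpha_l(\xi)=a_l(x+\xi,\Gamma_p(x+\xi))-\p_l\Gamma_p(x+\xi)$. In the rescaled coordinates,
\[
rY_l=\p_{\xi_l}+\Big(\frac r\delta\,\alpha_l(r\xi)+O(r)\Big)\p_\theta ,
\]
where the error is $O(r)$ in every $C^k$ norm on compact sets.

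The definition of $\Gamma_p$ gives $\sum\xi_l\alpha_l(\xi)=0$, and a direct computation gives
\[
\p_l\alpha_{l'}-\p_{l'}\alpha_l=\omega_{ll'}-\alpha_l\p_ta_{l'}+\alpha_{l'}\p_ta_l .
\]
Contracting with $\xi_l$ shows that $\beta(\lambda)=\lambda\alpha(\lambda\xi)$ satisfies
\[
\beta_{l'}'=\lambda\sum_l\xi_l\omega_{ll'}+\Big(\sum_l\xi_l\p_ta_l\Big)\beta_{l'},\qquad\beta(0)=0,
\]
with coefficients evaluated at $\exp(\lambda\xi\cdot Y)p$.
By \eqref{eqn:horizontal}, $|\omega|\le C\delta/r^2$ along this curve when $|\xi|\le r$. Hence $|\alpha(\xi)|\le C\delta/r$ for $|\xi|\le r$.

The function $\frac r\delta\alpha(r\xi)$ differs from its Taylor polynomial of degree $N-1$ by $O(r^{N+1}/\delta)=O(r)$, again in every $C^k$ norm on compact sets.
We have just shown that it is bounded on the unit ball, so this polynomial has bounded coefficients.
A subsequence of the fields $r\bar L_j$ therefore converges to fields $\p_{\bar z_j}+F_jD_\theta$ with polynomial coefficients $F_j(\xi)$.
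The limits commute, so $F_j=(P+ig)_{\bar j}$ for suitable $P$ and $g$.

Taking brackets shows that $A_P$ is the limit of the rescaled matrices $r^2\delta^{-1}\ell$. Thus $\nu_q(A_P)\ge c|A_P|$ everywhere.
Likewise, the derivatives of $A_P$ at $0$ are the limits of the quantities $r^{|I|+2}\delta^{-1}Y^I\ell(p)$.
By \eqref{eqn:type} and the definition of $r$, we get $\sigma_P(0)\approx1$. The lower bound on the unit ball follows by temperance.
\end{proof}

\subsection{The estimate on the boundary}

\begin{lem}\label{lem:local}
There is $C>0$ with the following property. For each large $K$ there is $\delta_K>0$ so that, if $\delta<\delta_K$, $p\in U_1$, $r=r_\delta(p)$, and $k=K/\delta$, then every smooth $v$ satisfies
\[
\int_{B_{1/2}(p)}\Big(|\nabla_bv|^2+K^{2/N}\frac{|v|^2}{r^2}\Big)\le
C\int_{B_1(p)}\Big(|\D_bv|^2+\frac{|v|^2+|\delta(D_t-k)v|^2}{r^2}\Big).
\]
\end{lem}

\begin{proof}
Fix $K$. It suffices to prove the inequality, with a constant independent of $K$ and of the sequence, for all but finitely many terms of each convergent sequence in Lemma \ref{lem:rescale}.

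If we replace $D_\theta$ by the number $K$, the limits of $r\bar L_j$ and $rL_j$ become $e^{-iKg}Z_{\bar j}e^{iKg}$ and $e^{-iKg}Z_je^{iKg}$ for the weight $KP$.
On the unit box, the actual rescaled fields differ from these operators by $O(1)(D_\theta-K)+o(1)K$. Eventually the last term is at most $1$.
Moreover, $\sigma_{KP}\ge K^{1/N}\sigma_P$.

Let $f$ be smooth and supported in the unit box. Apply Proposition \ref{prop:basic} with the weight $KP$ for each fixed $\theta$, and integrate in $\theta$. We obtain
\[
\|r\nabla_bf\|^2+K^{2/N}\|f\|^2\le C\big(\|r\D_bf\|^2+\|(D_\theta-K)f\|^2+\|f\|^2\big).
\]
Take $f=\chi v$, where $\chi$ is a fixed cutoff equal to $1$ on the box of half the size, and undo the scaling.
\end{proof}

Let $D_t^-$ be the Fourier multiplier in $t$ with symbol $\min(\tau,0)$.

\begin{prop}\label{prop:boundary}
For all smooth $v$ supported in a sufficiently small neighborhood of $0$ in $b\Om$,
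\begin{equation}\label{eqn:boundary}
\|\nabla_bv\|^2\le C\big(\|\D_bv\|^2+\|D_t^-v\|^2+\|v\|^2\big).
\end{equation}
If $Z(m-q)$ also holds uniformly near $0$, the term $D_t^-v$ may be omitted.
\end{prop}

\begin{proof}
We first average Lemma \ref{lem:local} over $p$ with respect to the measure $\delta^{-1}r_\delta(p)^{-2m}dp$.
Fix $p'=(x',t')$. For $x$ near $x'$, the flow map $t\mapsto\Gamma_{(x,t)}(x')$ has derivative between $\frac12$ and $2$.
Together with \eqref{eqn:compare}, this shows that $\{p:p'\in B_1(p)\}$ has measure at most $C$.
It also shows that $\{p:p'\in B_{1/2}(p)\}$ contains $B_\lambda(p')$ for a small fixed $\lambda$, and so has measure at least $1/C$.
Let $U_2\Subset U_1$ be a product neighborhood of $0$. For small $\delta$ we conclude that
\begin{equation}\label{eqn:averaged}
\int_{U_2}\Big(|\nabla_bf|^2+K^{2/N}\frac{|f|^2}{r_\delta^2}\Big)\le
C\Big(\|\D_bf\|^2+\|f/r_\delta\|^2+\|\delta(D_t-k)f/r_\delta\|^2\Big)
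\end{equation}
for all smooth $f$, with $C$ independent of $K$ and $\delta$.

Suppose that the Fourier transform of $f$ in $t$ is supported in $|\tau-k|\le1/\delta$.
Then $\delta(D_t-k)f$ is the convolution of $f$ in $t$ with a kernel bounded by $C\delta^{-1}(1+|t|/\delta)^{-2}$.
By the second part of \eqref{eqn:compare} and Young's inequality,
\[
\|\delta(D_t-k)f/r_\delta\|\le C\|f/r_\delta\| .
\]
We now fix $K$ so large that the last two terms of \eqref{eqn:averaged}, integrated over $U_2$, are absorbed. Writing $U_2^c$ for the complement, we have for such $f$
\begin{equation}\label{eqn:window}
\|\nabla_bf\|^2\le C\|\D_bf\|^2+C\int_{U_2^c}\big(|\nabla_bf|^2+k|f|^2\big).
\end{equation}

Let $k_1$ be large and $k_j=k_1(1+\frac1{2K})^{j-1}$. Choose smooth functions with $\sum_{j\ge0}\chi_j(\tau)^2=1$ as follows.
The function $\chi_0$ is supported in $(-\infty,2k_1]$.
For $j\ge1$, the function $\chi_j$ is supported in $|\tau-k_j|\le k_j/K$ and satisfies $|\chi_j^{(l)}|\le C_lk_j^{-l}$.
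Let $v$ be supported in a fixed neighborhood $U_3\Subset U_2$ of $0$, and put $v_j=\chi_j(D_t)v$.

For $j\ge1$ we apply \eqref{eqn:window} to $v_j$, with $k=k_j$ and $\delta=K/k_j$.
Away from $t=0$, the kernel of $\chi_j(D_t)$ and its derivative decay rapidly in both $k_j$ and $t$.
Since $\p_{x_l}v=Y_lv-a_l\p_tv$, the integral over $U_2^c$ is at most $Ck_j^{-1}(\|\nabla_bv\|^2+\|v\|^2)$, with $C$ independent of $k_1$.
We fix $k_1$ so large that the sum of these errors can be absorbed below.

For $j=0$, the ellipticity of $\dbar\oplus\dbars$ in the variables $x$ gives
\[
\|\nabla_bv_0\|\le C\big(\|\D_bv_0\|+\|D_tv_0\|\big)\le C\big(\|\D_bv_0\|+\|D_t^-v\|+\|v\|\big).
\]
Finally, $(\chi_j)_j$ is an $\ell^2$-valued symbol of order zero in $\tau$, and $[Y_l,\chi_j(D_t)]=[a_l,\chi_j(D_t)]\p_t$. The standard commutator estimate therefore gives
\[
\sum_j\|[Y_l,\chi_j(D_t)]v\|^2\le C\|v\|^2 .
\]
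Summing over $j$ proves \eqref{eqn:boundary}.

If $Z(m-q)$ also holds uniformly, then the limits in Lemma \ref{lem:rescale} satisfy $\nu_q(-A_P)\ge c|A_P|$.
Proposition \ref{prop:basic} then applies to $-KP$, so Lemma \ref{lem:local} holds with $-k$ in place of $k$.
We decompose the negative frequencies in the same way, and the remaining piece $v_0$ has bounded frequency.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency in (ii) follows from Lemma \ref{lem:reduction} and Proposition \ref{prop:boundary}.

For sufficiency in (i), apply \eqref{eqn:boundary} to $v(\cdot,s)$ and integrate in $s$. To obtain \eqref{eqn:reduced}, it remains to bound $\|D_t^-v\|$.
Let $\chi(\tau)$ be smooth, equal to $1$ for $\tau\le-1$ and to $0$ for $\tau\ge0$, and let $f=\chi(D_t)v$.
Since $f$ has only negative frequencies,
\[
\|(\p_s+D_t)f\|^2=\|\p_sf\|^2+\|D_tf\|^2-(D_tf,f)_{\{s=0\}}\ge\|D_tf\|^2 .
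\]
Near $0$ we have $\bar L_n=\p_s+bD_t$, and we may extend $b$ so that $b-1\in C_c^\infty$ and $|b-1|\le\frac12$.
The operator $[b,\chi(D_t)]D_t$ is bounded on $L^2$. Hence
\[
\|D_t^-v\|\le\|D_tf\|+\|v\|\le C\big(\|\bar L_nv\|+\|v\|\big),
\]
and \eqref{eqn:reduced} follows.

We turn to necessity. Suppose that \eqref{eqn:max} holds near $p$, and center the coordinates at any nearby boundary point.
By the proof of Lemma \ref{lem:reduction}, \eqref{eqn:reduced} holds near the new origin with a constant independent of that point.
Let $\vp$ be the quadratic Taylor polynomial of $h(z,0)$. For a $(0,q)$-form $f\in C_c^\infty(\C^m)$ and a cutoff $\chi\in C_c^\infty(\C)$ equal to $1$ near $0$, set
\[
v_k=e^{ikw+kh(z,0)}\,\frac{\chi(\sqrt k\,w)}{(1-ik^{3/4}w)^{2}}\,f(\sqrt k\,z).
\]
On the support of $v_k$, the exponential has modulus $e^{-ks}$ times a bounded factor, which tends to $1$ where $\sqrt k\,t\to0$.
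The mass of $v_k$ concentrates where $|t|\lesssim k^{-3/4}$.
In the coordinates $(z,w)$, the field $\bar L_n$ is a multiple of $\p_{\bar w}$, and
\[
L_j=\p_{z_j}+\big(2i\vp_j+O(|t|+|z|^2)\big)\p_w .
\]
It follows that $\|\bar L_nv_k\|^2=o(k\|v_k\|^2)$ and
\[
\frac{\|\nabla_bv_k\|^2}{k\|v_k\|^2}\to\frac{\|\nabla_\vp f\|^2}{\|f\|^2},\qquad
\frac{\|\D_bv_k\|^2}{k\|v_k\|^2}\to\frac{\|\D_\vp f\|^2}{\|f\|^2}.
\]
Thus $\|\nabla_\vp f\|^2\le C\|\D_\vp f\|^2$, and this extends to Schwartz forms.

After removing pluriharmonic terms and rotating, we may assume that $\vp=\sum\mu_j|z_j|^2$, where the $\mu_j$ are the eigenvalues of $\ell(0)$. Take
\[
f=\exp\Big(-\sum_j(|\mu_j|+\eta)|z_j|^2\Big)\,d\bar z_1\wedge\cdots\wedge d\bar z_q .
\]
As $\eta\to0^+$, the ratios $\|Z_jf\|^2/\|f\|^2$ and $\|Z_{\bar j}f\|^2/\|f\|^2$ tend to $2\mu_j^+$ and $2\mu_j^-$, respectively. Consequently,
\[
\sum_j|\mu_j|\le C\Big(\sum_{j\le q}\mu_j^++\sum_{j>q}\mu_j^-\Big)\le Cm\,\nu_q(\ell(0)).
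\]
This is uniform $Z(q)$.

If \eqref{eqn:maxb} holds, we use the restrictions of the same forms to $s=0$.
That estimate does not depend on the side of $b\Om$, so the conclusion holds for both $\Lv$ and $-\Lv$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
On each level set of $s$, the theorem of Rothschild and Stein \cite{RoSt76} gives $\|v\|_{H^{1/N}}\le C(\|\nabla_bv\|+\|v\|)$.
Together with \eqref{eqn:max} and a partition of unity, this is a subelliptic estimate of order $1/N$ in the tangential Sobolev norm.
The stated consequences are standard \cite{KoNi65,FoKo72}.
A real analytic hypersurface contains a complex hypersurface through each point of infinite type, and a compact one contains no complex curves \cite{DiFo78}.
The type is upper semicontinuous, so it is bounded.
\end{proof}

The proof of Theorem \ref{thm:counter} uses many small wells. They cost nothing in the Dirichlet form, but their total capacity is large, as in the theory of perforated domains \cite{RaTa75}.

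\begin{proof}[Proof of Theorem \ref{thm:counter}]
Here $2\le q\le m$. Let $b=4m$ and $W(z)=-(1+|z|^2)^{-b}$.
The matrix $A_W$ has the eigenvalue $\beta=b(1+|z|^2)^{-b-1}$ with multiplicity $m-1$, and its remaining eigenvalue lies in $[-b\beta,\beta]$. Hence $\mu_2(A_W)\ge|A_W|/b$.

For small $\varrho>0$, let $\ep=\varrho^{1+2/b}$.
Choose $\chi_0\in C_c^\infty(\{|z|<\frac12\})$ equal to $1$ for $|z|\le\frac14$, and define
\[
\vp(z)=\sum_{a\in\varrho\Z^{2m}}\chi_0\Big(\frac{z-a}\varrho\Big)W\Big(\frac{z-a}\ep\Big),\qquad \phi=|z|^2+\vp .
\]
Outside the balls $|z-a|\le\varrho/4$ we have $|A_\vp|\le C\ep^{2b}\varrho^{-2b-2}=C\varrho^2$. Therefore
\begin{equation}\label{eqn:wells}
\mu_q(A_\phi)\ge c(1+|A_\phi|)
\end{equation}
on $\C^m$, with $c$ independent of $\varrho$.

We claim that
\begin{equation}\label{eqn:capacity}
\|f\|^2\le C\varrho\,\|\nabla_\vp f\|^2,\qquad f\in C_c^\infty .
\end{equation}
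The operators $\nabla_W$ form a unitary connection with nonzero curvature, so their lowest Neumann eigenvalue on the unit ball is positive.
By scaling, $\int_B|f|^2\le C\ep^2\int_B|\nabla_\vp f|^2$ on each ball $B=B(a,\ep)$.
Let $E$ be the cube of side $\varrho$ centered at $a$. Since $2m\ge4$, the Sobolev and Poincar\'e inequalities give
\[
\int_E|f|^2\le C\varrho^{2m}\Big(\ep^{-2m}\int_B|f|^2+\ep^{2-2m}\int_E\big|\nabla|f|\big|^2\Big).
\]
We have $|\nabla|f||\le C|\nabla_\vp f|$ and $\varrho^{2m}\ep^{2-2m}\le\varrho$. Summing over $a$ proves \eqref{eqn:capacity}.

The cohomology of $D_\vp$ on the torus $\C^m/\varrho\Z^{2m}$ is the Dolbeault cohomology, which is nonzero at level $q$.
By the Hodge theorem there is a nonzero periodic $(0,q)$-form $u$ with $\D_\vp u=0$.
Let $\chi$ be any fixed nonzero cutoff supported in the unit ball, and put $f=\chi u$.
For small $\varrho$, periodicity gives $\|\D_\vp f\|\le C_\chi\|f\|$.
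Passing from $\vp$ to $\phi$ changes the operators by bounded terms on the unit ball. Thus, for small $\varrho$,
\begin{equation}\label{eqn:gap}
\|\D_\phi f\|^2\le C_\chi\|f\|^2,\qquad \|\nabla_\phi f\|^2\ge c\varrho^{-1}\|f\|^2 .
\end{equation}

Now choose nonnegative functions $\eta_j,\kappa_j\in C_c^\infty(2^{-j-1},2^{-j})$, with $\kappa_j\not\equiv0$ and $\eta_j=1$ near the support of $\kappa_j$.
Put $c_j=1+\|\kappa_j'\|^2/\|\kappa_j\|^2$. Let $\phi_j$ be the function $\phi$ with period $\varrho_j\le1/(jc_j)$ small enough for \eqref{eqn:wells}, and define
\[
h(z,t)=\sum_j\lambda_j\eta_j(t)\phi_j(z),\qquad\Om=\{\Imm w>h(z,\Rre w)\}.
\]
We choose $\lambda_j\in(0,1]$ decreasing so fast that $h$ is smooth and flat along $t=0$, and so that $\lambda_j|\nabla\phi_j|\le1$ for $|z|\le1$.

For $|z|\le1$ and $t$ in the $j$th interval, the formula for $\bar L_1,\dots,\bar L_m$ gives
\[
\ell=\lambda_j\eta_j(t)\big(A_{\phi_j}+O(\lambda_j)\big),
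\]
where the implied constant depends only on $\eta_j$ and $\phi_j$. Elsewhere $\ell=0$.
By \eqref{eqn:wells}, uniform $Z(q)$ holds near $0$ once the $\lambda_j$ are small enough.

Suppose that \eqref{eqn:reduced} holds near $0$. Fix cutoffs $\chi(z)$ and $\kappa(s)$ with small supports, with $\kappa=1$ near $0$.
Let $f$ be the form in \eqref{eqn:gap} for $\phi_j$, let $k=1/\lambda_j$, and set
\[
v=e^{k(it-s)}\kappa_j(t)\kappa(s)f(z).
\]
On the support of $v$ we have $h=\lambda_j\phi_j(z)$.
Hence $\nabla_b$ and $\D_b$ act on $f$ as $\nabla_{\phi_j}$ and $\D_{\phi_j}$, and $\bar L_n=\p_s+D_t$ annihilates the exponential.
The terms in which a cutoff is differentiated have squared norm at most $Cc_j\|v\|^2$.
For large $j$, \eqref{eqn:reduced} therefore implies that
\[
\|\nabla_{\phi_j}f\|^2\le C\big(\|\D_{\phi_j}f\|^2+c_j\|f\|^2\big).
\]
By \eqref{eqn:gap}, $jc_j\le\varrho_j^{-1}\le Cc_j$ for all large $j$, which is impossible.
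Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\begin{rem}
The constant in Proposition \ref{prop:basic} comes from compactness, and we have no explicit bound for it in terms of $N$ and $c$.
We also do not characterize maximal estimates at points of infinite type.
Theorem \ref{thm:counter} shows only that Definition \ref{defn:uniform} is not the answer there.
\end{rem}

\end{document}
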